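# Prescribing the Chern forms of a holomorphic vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a holomorphic vector bundle of rank $r\ge n$ on a compact complex manifold of dimension $n\ge2$. We prove that every top-degree form with the correct integral is the $n$-th Chern form of a smooth Hermitian metric on $E$, apart from one explicitly described case with $r=n$ even. No positivity, stability or Kähler hypothesis is needed. For $r\ge 2n+1$ we can prescribe the top Chern character form instead. On a Kähler manifold, when $r$ exceeds a bound depending only on $n$, we can prescribe all Chern forms simultaneously.

## 1. The problem and the results

Throughout, $X$ is a compact connected complex manifold of dimension $n\geq 2$, and $E$ is a holomorphic vector bundle of rank $r$ on $X$. Metrics and forms are smooth unless stated otherwise.

On a Kähler manifold, every real $(1,1)$-form representing $c_1(E)$ is the first Chern form of a Hermitian metric on $E$. The *representability problem*, posed by Pingali ([P1], [P2, §5.1], [P3]), asks the same question for the higher characteristic forms, and in particular for those of top degree.

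### Previous results

* For the top Chern character of a positive line bundle and a positive target form, the problem is the Calabi conjecture, proved by Yau [Y].
* In higher rank, Pingali solved cases of the top Chern character problem by conformal changes of the metric, under positivity assumptions on the curvature and on the target [P1, P2].
* In [P3] he treated $SU(2)$-invariant forms for a rank-two vortex bundle on $\Sigma\times\mathbb P^1$. He also constructed metrics with $c_1$, $c_2$ and $c_1^2-c_2$ positive on semistable ample bundles over surfaces. That paper records that the representability problem is open apart from a few very special cases.
* Pingali and Takhtajan [PT] realized every real $\partial\bar\partial$-exact $(k,k)$-form as a *difference* of Chern character forms on an auxiliary *trivial* bundle.
* Datta [Da1, Da2] obtained representability results for smooth connections, with no holomorphic constraint.

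A different curvature quantity, the Hermitian–Yang–Mills tensor, was recently prescribed by Wang, Yang and Yau [WYY]. I know of no earlier theorem that prescribes a higher Chern form on an arbitrary given holomorphic bundle.

### New results

**Theorem A.** *Let $r\ge n$, and let $\eta$ be a real $(n,n)$-form with $\int_X\eta=\int_Xc_n(E)$. Assume one of the following:*

1. *$E$ has a $C^\infty$ complex line subbundle (this is automatic if $r>n$ or if $\int_X c_n(E)=0$);*
2. *$n$ is odd;*
3. *$\eta$ is positive at some point.*

*Then $E$ has a Hermitian metric $h$ with $c_n(E,h)=\eta$. Such metrics are $C^0$-dense among all Hermitian metrics on $E$.*

For $r<n$ the form $c_n(E,h)$ is always zero. So Theorem A settles the problem for $c_n$ except in one case, which I leave open: $r=n$ is even, $E$ has no smooth line subbundle, and $\eta\le0$ everywhere. In that case $\int_Xc_n(E)<0$.

**Theorem B.** *Let $r\ge2n+1$. Let $Q$ be a real polynomial in $c_1,\dots,c_n$, weighted homogeneous of degree $n$, in which $c_n$ has nonzero coefficient; for example, $\mathrm{ch}_n$ or the $n$-th Segre polynomial. Then every real $(n,n)$-form $\eta$ with $\int_X\eta=\int_XQ(E)$ equals $Q(E,h)$ for some $h$. The metric $\det h$ on $\det E$ can be prescribed as well.*

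**Theorem C.** *There is an integer $r(n)$ with the following property. If $X$ is Kähler, $r\ge r(n)$, and $\eta_k$ is a closed real $(k,k)$-form representing $c_k(E)$ for $1\le k\le n$, then there is a metric $h$ with $c_k(E,h)=\eta_k$ for all $k$.*

Theorem A has two immediate consequences.

* **A converse to Chern–Gauss–Bonnet.** If $n$ is odd or $\chi(X)\ge0$, every real top-degree form with integral $\chi(X)$ is the top Chern form of a Hermitian metric on $X$.
* **Ample bundles.** Every ample bundle of rank at least $n$ has a metric with $c_n(E,h)>0$ everywhere, since $\int_X c_n(E)>0$ by [BG]. This cannot be deduced from Griffiths positivity. Ample bundles need not be Griffiths positive [DX], and Griffiths positive metrics need not have positive top Chern form [Du].

Some rank hypothesis is necessary in Theorems B and C. On $\mathbb P^2$, take a locally free extension $0\to\mathcal O(2)\to E\to\mathcal I_Z(-2)\to0$, where $Z$ consists of two points. Then $c_1(E)=0$ and $c_2(E)=-2$. Suppose $c_1(E,h)=0$ and $c_2(E,h)<0$ everywhere. The mean curvature of $h$ is traceless, and by the pointwise Kobayashi–Lübke inequality it never vanishes. Its eigenlines split $E$ smoothly as $L\oplus L^{-1}$. This makes $-c_2(E)=2$ a square, a contradiction.

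### The idea

Pingali and Takhtajan [PT] computed the Chern forms of certain non-diagonal metrics $h(\sigma,f_1,\dots,f_{r-1})$ on a trivial bundle:
$$c_k=-\frac1{k-1}\Big(\frac{i}{2\pi}\Big)^k\,\bar\partial\partial\Big(e^{-\sigma}\sum_j\partial f_j\wedge\bar\partial\bar f_j\Big)^{k-1},\qquad k\ge2.$$
The potential contains no derivatives of $\sigma$ and only first derivatives of $f$.

This structure persists on any bundle if one rescales the metric by $e^\sigma$ along a smooth, non-holomorphic line subbundle, described by a section $f$. We use $f$ for Nash's oscillatory construction [N], which moves the averaged potential to the desired value. We use $\sigma$ as the unknown of a scalar elliptic equation, which removes the error exactly.

## 2. Preliminaries

Put $m=n-1$ and $dd^c=i\partial\bar\partial$. For a real function $\varphi$ put $\gamma_\varphi=i\partial\varphi\wedge\bar\partial\varphi$. Fix a positive $(1,1)$-form $\omega$ on $X$. A real $(m,m)$-form is *positive* if it restricts to a positive volume form on every complex tangent hyperplane.

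We use three standard facts.

**(F1)** (Gauduchon [G].) If $\Omega$ is a positive $(m,m)$-form, the elliptic operator $v\mapsto dd^c(v\Omega)$ maps onto the top-degree forms of integral zero. Its kernel is spanned by a positive function. In particular, there is a positive $(m,m)$-form $G$ with $dd^cG=0$.

**(F2)** (Michelsohn [M].) At each point, $b\mapsto b^m$ is a diffeomorphism from the positive $(1,1)$-forms onto the positive $(m,m)$-forms.

**(F3)** On a ball, a real $(m,m)$-form $\Xi$ with $dd^c\Xi=0$ equals $\partial\theta+\overline{\partial\theta}$ for some $(m-1,m)$-form $\theta$.

To see (F3), use the Dolbeault lemma twice to write $\partial\Xi=\bar\partial\partial\theta'$. Then $\Xi+\bar\partial\theta'$ is $\partial$-closed, hence $\partial$-exact. Now take real parts.

### Rescaling along a subbundle

Let $D=D'+\bar\partial$ be the Chern connection of $h$, let $\Theta_h$ be its curvature, and put $R_h=-i\Theta_h$. Let $S_k$ denote the sum of the principal $k\times k$ minors of a matrix. Thus
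$$S_k(R_h)=(-2\pi)^kc_k(E,h).$$
For an invariant polynomial $S$ with differential $S'$, the Bott–Chern formula [BC] is
$$\frac d{dt}S(R_{h_t})=dd^c\big[S'(R_{h_t})(h_t^{-1}\dot h_t)\big].\tag{1}$$

Let $P$ be the orthogonal projection onto a smooth subbundle $F$, put $q=1-P$, and let $\sigma$ be a real function. For a positive self-adjoint endomorphism $g$, the metric $hg=h(g\,\cdot,\cdot)$ has curvature $\Theta_h+\bar\partial(g^{-1}D'g)$. Since $DP$ is off-diagonal with respect to $F\oplus F^\perp$, taking $g=e^{\sigma P}$ gives
$$R_{he^{\sigma P}}=R_h-i\bar\partial\big[\partial\sigma\,P+(e^\sigma-1)(D'P)P+(1-e^{-\sigma})PD'P\big].\tag{2}$$

**Lemma 1.** *Suppose $F$ has rank one. In an $h$-unitary frame $e_0,\dots,e_{r-1}$ with $e_0\in F$, put $\alpha_k=(D'P)_{k0}$ and $\beta_k=(D'P)_{0k}$ for $k\geq1$. Define*
$$N=qR_hq,\qquad M(s)_{kl}=(e^s-1)\,i\alpha_k\wedge\bar\alpha_l+(1-e^{-s})\,i\beta_l\wedge\bar\beta_k .$$
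*Then $qR_{he^{\sigma P}}q=N+M(\sigma)$, and*
$$S_n(R_{he^{\sigma P}})=S_n(R_h)+dd^c\int_0^\sigma S_m\big(N+M(s)\big)\,ds.\tag{3}$$

*Proof.* Multiply (2) by $q$ on both sides. A term survives only if $\bar\partial$ falls on the outer factor $P$ in one of the last two summands. This leaves
$$N+i(e^\sigma-1)\,qD'P\wedge\bar\partial P\,q-i(1-e^{-\sigma})\,q\bar\partial P\wedge D'P\,q .$$
It equals $N+M(\sigma)$ because $\bar\partial P=(D'P)^*$. Since $S_n'(R)(P)=S_m(qRq)$, integrating (1) along $he^{t\sigma P}$ gives (3). ∎

Formula (3) is our version of the Pingali–Takhtajan formula.

### Ellipticity

At a point, let $\mathcal D$ be the convex cone of matrices of $(1,1)$-forms
$$M_{kl}=\sum_p i\alpha_{kp}\wedge\bar\alpha_{lp}+\sum_{p'} i\beta_{lp'}\wedge\bar\beta_{kp'},$$
where the $\alpha$'s and $\beta$'s are arbitrary $(1,0)$-forms. The cone is invariant under unitary changes of frame, and $\omega\,\mathrm{Id}$ lies in its interior $\mathcal D^\circ$. For $s\ge0$ we have $M(s)\in\mathcal D$.

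This is Finski's decomposable positivity. Special cases of the next lemma appear in [F, W]. Gaussian averages are used for a related purpose in [Du].

**Lemma 2.** *If $M\in\mathcal D^\circ$ has size at least $m$, then $S_m(M)$ is positive.*

*Proof.* Restrict to a hyperplane and to a principal minor. It then suffices to show $\det M>0$ for an $m\times m$ matrix of forms on $\mathbb C^m$.

Take independent standard complex Gaussian variables $z_p,z'_{p'}$, and put
$$U_k=\sum_p z_p\alpha_{kp},\qquad W_k=\sum_{p'}\bar z'_{p'}\beta_{kp'},\qquad x_k=U_k+\overline W_k,\qquad y_k=\overline U_k-W_k .$$
The $x_k$ are linear in $(z,z')$, the $y_k$ are antilinear, and $\mathbb E(ix_k\wedge y_l)=M_{kl}$. Wick's formula and the anticommutation of $1$-forms give
$$\det M=\mathbb E\prod_{k=1}^m(ix_k\wedge y_k).\tag{4}$$

Let $U,W$ be the coefficient matrices of the $U_k,W_k$. The product in (4) is a fixed positive volume form times
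$$\det\begin{pmatrix}U&\overline W\\-W&\overline U\end{pmatrix}.$$
This matrix commutes with the antilinear map $(u,v)\mapsto(-\bar v,\bar u)$, whose square is $-1$. So its nonreal eigenvalues come in conjugate pairs, and its real eigenvalues have even multiplicity. Its determinant is therefore nonnegative.

Finally, $M-\delta\omega\,\mathrm{Id}\in\mathcal D$ for some $\delta>0$. We may therefore include among the $\alpha$'s a set of columns representing $\delta\omega\,\mathrm{Id}$. For a suitable $z$ and for $z'=0$, the matrix $U$ is then invertible and $W=0$. Hence the expectation is strictly positive. ∎

## 3. Preparing the metric

Sections 3–5 prove Theorem A. Let $h_0$ be the metric to be approximated, and put $\eta'=(-2\pi)^n\eta$. We seek a metric with $S_n(R)=\eta'$.

### Two cases

In the **regular case**, $E$ has a smooth line subbundle $F$. We set $h=h_0$, and all the balls $B_\rho$ below are understood to be empty. This case includes $r>n$, and also $r=n$ with $\int_X c_n(E)=0$, because $E$ then has a nowhere vanishing smooth section.

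Otherwise we are in the **punctured case**, where $r=n$ and $\int_X\eta\ne0$. If $n$ is odd, we may replace $(E,\eta)$ by $(E^*,-\eta)$. So under either remaining hypothesis we may assume that $\eta'>0$ at some point $p$. Since $H^{2n}(X\setminus\{p\},\mathbb Z)=0$, there is a smooth line subbundle $F$ of $E$ over $X\setminus\{p\}$.

We arrange coordinates centered at $p$, with balls $B_\rho=\{|z|<\rho\}$ for $\rho\le10$, a form $G$ as in (F1), and a metric $h$ arbitrarily $C^0$-close to $h_0$, such that
$$G=(dd^c|z|^2)^m\ \text{ on }B_{10},\qquad R_h=\omega_0\,\mathrm{Id}\ \text{ and }\ \omega_0^n=\eta'\ \text{ on }B_9,\tag{5}$$
where $\omega_0$ is a Kähler form on $B_9$.

To arrange $G$, write $G-G(p)=\partial\theta+\overline{\partial\theta}$ near $p$ by (F3). The first-order Taylor polynomial of $\theta$ contributes zero to this expression, so we may take $\theta=O(|z|^2)$. Let $\chi$ be a cutoff equal to $1$ near $0$, and subtract $\partial(\chi(z/\delta)\theta)$ and its conjugate from $G$. This changes $G$ by $O(\delta)$ and makes its coefficients constant near $p$. A linear change of coordinates puts it in standard form.

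To arrange $h$, solve $(dd^c\psi)^n=\eta'$ on a small ball, with $\psi$ smooth and strictly plurisubharmonic [CKNS]. Normalize $\psi(p)=0$ and put $\omega_0=dd^c\psi$. In a holomorphic frame that is $h_0$-unitary at $p$, patch $e^\psi I$ to $h_0$ on a very small ball. Rescaling $z$ and $G$ by constants gives (5).

### Families of oscillations

Put $V=\operatorname{Hom}(F,F^\perp)\subset\operatorname{End}E$, with its induced connection $\nabla$. For $f\in V$, let $P_f$ be the orthogonal projection onto the graph of $f$, and put $q_f=1-P_f$. Then
$$P_f=P+f+f^*+O(|f|^2).\tag{6}$$

Call a $(1,1)$-form $b$ a *sum of squares* if it is locally a finite sum $\sum g_l^2\gamma_{\varphi_l}$, with $g_l,\varphi_l$ smooth and real, and $d\varphi_l\ne0$. Positive forms are sums of squares, because each positive Hermitian matrix is interior to a cone spanned by a basis of rank-one positive semidefinite matrices.

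Let $b$ be a sum of squares that vanishes on $B_2$. Use a partition of unity $\sum\chi_\nu^2=1$ and local unitary frames of $V$. This gives finitely many pairs $(\varphi_j,w_j)$ with
$$\sum_j\gamma_{\varphi_j}\otimes w_jw_j^*=b\otimes q.\tag{7}$$
Here $w_j$ is a smooth section of $V$ that vanishes wherever $b$ does, and $\varphi_j$ is a real function with $d\varphi_j\neq0$ on $\operatorname{supp}w_j$.

**Lemma 3.** *After arbitrarily $C^0$-small changes of $h$ and $F$ outside $B_7$, we have $N\in\mathcal D^\circ$ at every point where $F$ is defined.*

*Proof.* Choose $\chi$ equal to $0$ on $B_8$ and to $1$ outside $B_9$. By (5) and compactness, $N+K\chi^2\omega\otimes q\in\mathcal D^\circ$ everywhere for large $K$. Apply (7) to $b=K\chi^2\omega$.

Take one of the resulting pairs $(\varphi,w)$. Let $\chi'\geq0$ be $0$ on $B_7$ and $1$ outside $B_8$. For large $\lambda$ put
$$f=\lambda^{-1/2}e^{i\lambda\varphi}w,\qquad\sigma=\chi'/(2\lambda).$$
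By (6),
$$D'P_f=i\lambda^{1/2}\,\partial\varphi\,\big(e^{i\lambda\varphi}w-e^{-i\lambda\varphi}w^*\big)+O(1).$$
Replace $(h,P)$ by $(he^{\sigma P_f},P_f)$. This is a change of size $O(\lambda^{-1/2})$ in $C^0$. By Lemma 1, it replaces $N$ by
$$N+\gamma_\varphi\otimes ww^*+O(\lambda^{-1/2}).$$

Repeat this for each pair, using $qw_jP$ with the current projections in place of $w_j$. Choose each $\lambda$ after the preceding ones. The final $N$ is then as close as we wish to $N+K\chi^2\omega\otimes q$. ∎

From now on $h$ and $F$ are fixed. Put
$$\mu=\eta'-S_n(R_h).$$
This form has integral zero and vanishes on $B_7$.

## 4. From an averaged equation to an exact solution

Let $u=P$ in the regular case. In the punctured case let $u=\chi P+(1-\chi)\mathrm{Id}/n$, where $0\le\chi\le1$ is $0$ near $p$ and $1$ outside $B_{1/2}$. In both cases $u$ is smooth on $X$ and $\operatorname{tr}u=1$.

Fix $\delta_*>0$ such that $q_fR_hq_f\in\mathcal D^\circ$ outside $B_1$ whenever $|f|<\delta_*$. We consider pairs $(\sigma,f)$ in which $\sigma$ is a positive function on $X$, and $f$ is a section of $V$ that vanishes on $B_2$ and satisfies $|f|<\delta_*$. Let $u_f$ equal $u$ on $B_2$ and $P_f$ outside $B_1$. By (1),
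$$S_n(R_{he^{\sigma u_f}})=S_n(R_h)+dd^c\Psi[\sigma,f],\qquad\Psi[\sigma,f]=\sigma\int_0^1S_n'(R_{he^{t\sigma u_f}})(u_f)\,dt.\tag{8}$$

By Lemma 1, outside $B_1$ we have
$$\Psi[\sigma,f]=\Phi_0(x,\sigma,f,\nabla f).$$
Here $\Phi_0(x,s,f,\zeta)$ is a smooth function with values in the real $(m,m)$-forms at $x$. It is defined for $x\notin B_1$, $s>0$, $|f|<\delta_*$ and *all* $\zeta\in T_x^*X\otimes_{\mathbb R}V_x$.

Call a smooth function $\Phi$ with the same domain and values a *law* if:

* **(L1)** $\partial_s\Phi$ is positive.
* **(L2)** For each real covector $\xi$, the form $\xi^{1,0}\wedge\xi^{0,1}\wedge\Phi(x,s,f,\zeta+\xi\otimes w)$ does not depend on $w\in V_x$.
* **(L3)** $\Phi=\Phi_0$ for $x\in B_2\setminus B_1$.

The function $\Phi_0$ is a law. Property (L1) follows from Lemmas 1 and 2, since $\mathcal D^\circ+\mathcal D\subset\mathcal D^\circ$. For (L2), adding $\xi\otimes w$ to $\nabla f$ changes each $\alpha_k$ and $\beta_k$ by a multiple of $\xi^{1,0}$.

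For a law $\Phi$, let $\Psi_\Phi[\sigma,f]$ be the global form equal to $\Psi[\sigma,0]$ on $B_2$ and to $\Phi(x,\sigma,f,\nabla f)$ outside $B_1$. The operator $\sigma\mapsto dd^c\Psi_\Phi[\sigma,f]$ has order two; on $B_2$ this follows from (8). Its linearization is $v\mapsto dd^c(v\Omega)$, where
$$\Omega=\partial_s\Phi\ \text{ outside }B_1,\qquad\Omega=S_n'(R_{he^{\sigma u}})(u)\ \text{ on }B_2 .$$
A *solution for $\Phi$* is a smooth pair $(\sigma,f)$ such that
$$dd^c\Psi_\Phi[\sigma,f]=\mu\qquad\text{and}\qquad\Omega>0\ \text{ on }X.$$
By (8), Theorem A follows once we find solutions for $\Phi_0$ with $\sigma$ arbitrarily small.

Let $w$ be a section of $V$ that vanishes on $B_2$, and let $d\varphi\ne0$ on $\operatorname{supp}w$. Define
$$(A_{\varphi,w}\Phi)(x,s,f,\zeta)=\frac1{2\pi}\int_0^{2\pi}\Phi\big(x,s,f,\zeta+d\varphi\otimes e^{it}w(x)\big)\,dt.$$
This is again a law.

**Proposition 4.** *Let $\Phi$ be a law. Every solution for $A_{\varphi,w}\Phi$ is a uniform limit of solutions for $\Phi$.*

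We first prove a linear estimate.

**Lemma 5.** *Let $\Omega_\varepsilon$ be $(m,m)$-forms that are positive uniformly in $\varepsilon$ and satisfy $\|\Omega_\varepsilon\|_{C^j}=O(\varepsilon^{-j})$ for $0\le j\le3$. Put $L_\varepsilon v=dd^c(v\Omega_\varepsilon)$. If $\int_X v\,\omega^n=0$, then*
$$\|v\|_{C^{2,1/2}}\le C\varepsilon^{-2n-3}\|L_\varepsilon v\|_{C^{0,1/2}}.$$

*Proof.* Let $g$ be smooth with $|g|\le1$. By (F1) and the Fredholm alternative, we can solve
$$dd^cy\wedge\Omega_\varepsilon=(g-c)\,\omega^n,$$
where $c$ is an average of $g$ with a positive weight. In particular $|c|\le1$.

In a fixed finite atlas this is a non-divergence equation with uniform ellipticity constants. The Krylov–Safonov weak Harnack inequality [GT, Theorem 9.22] bounds the $L^{p_0}$ mean of a nonnegative solution on a ball by a constant times the sum of its infimum and the norm of the right side. The constant and the exponent $p_0>0$ do not depend on the regularity of the coefficients.

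Apply this inequality along finite chains of overlapping balls to $y-\min y$ and to $\max y-y$. Both functions are bounded in $L^{p_0}(X)$ independently of $\varepsilon$. Their sum is $\operatorname{osc}y$, so we may normalize $|y|\le C$.

Now $\int vg\,\omega^n=\int y\,L_\varepsilon v$, and hence $\|v\|_{L^1}\le C\|L_\varepsilon v\|_{L^1}$. Interior elliptic estimates on balls of radius $\varepsilon$, rescaled to unit size, give
$$\|v\|_{C^{2,1/2}}\le C\varepsilon^{-3}\big(\varepsilon^{-2n}\|v\|_{L^1}+\|L_\varepsilon v\|_{C^{0,1/2}}\big).$$
The two estimates prove the lemma. ∎

*Proof of Proposition 4.* Let $(\sigma_0,f)$ be the given solution. Put $\Sigma=\operatorname{supp}w$ and
$$f_\varepsilon=f-i\varepsilon e^{i\varphi/\varepsilon}w .$$
Then $\Phi(x,s,f_\varepsilon,\nabla f_\varepsilon)=Y(x,\varphi/\varepsilon,\varepsilon,s)$, where
$$Y(x,t,\varepsilon,s)=\Phi\big(x,\,s,\,f-i\varepsilon e^{it}w,\ \nabla f+d\varphi\otimes e^{it}w-i\varepsilon e^{it}\nabla w\big).$$
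The function $Y$ is smooth up to $\varepsilon=0$ and periodic in $t$.

*Step 1: a formal solution.* We use a two-scale expansion, as in homogenization theory [BLP]:
$$\sigma=\sigma_0(x)+\sum_{k\ge1}\varepsilon^k\sigma_k(x,t),\qquad t=\varphi/\varepsilon.$$
Each $\sigma_k$ will be periodic in $t$, and independent of $t$ for $x\notin\Sigma$.

Expand $\Psi_\Phi[\sigma,f_\varepsilon]=\sum_{k\geq0}\varepsilon^k\Psi_k(x,t)$. The global form $\Psi_k$ depends only on $\sigma_0,\dots,\sigma_k$. Outside $B_1$, for $k\geq1$,
$$\Psi_k=\sigma_k\,\Omega(x,t)+(\text{terms determined by }\sigma_0,\dots,\sigma_{k-1}),$$
where $\Omega(x,t)=\partial_sY(x,t,0,\sigma_0)$. By (L2), the forms $\gamma_\varphi\wedge\Psi_0$ and $\gamma_\varphi\wedge\Omega$ do not depend on $t$. By (L1), the second is positive near $\Sigma$.

Write $\langle\cdot\rangle$ for the mean over $t$. Then $\langle\Psi_0\rangle$ is the potential of the given solution. Likewise $\langle\Omega\rangle$, extended over $B_2$ as above, is its positive form.

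After substituting $t=\varphi/\varepsilon$, the operator $dd^c$ becomes
$$\varepsilon^{-2}\gamma_\varphi\wedge\partial_t^2+\varepsilon^{-1}\mathcal T\partial_t+dd^c_x,$$
where $\mathcal T$ is a first-order operator in $x$ with coefficients independent of $t$. Put $\Psi_{-1}=\Psi_{-2}=0$. We must solve
$$\gamma_\varphi\wedge\partial_t^2\Psi_k+\mathcal T\partial_t\Psi_{k-1}+dd^c_x\Psi_{k-2}=\delta_{k2}\,\mu\tag{$E_k$}$$
for all $k\ge0$. We solve these together with
$$dd^c\langle\Psi_k\rangle=\delta_{k0}\,\mu.\tag{$M_k$}$$

Both equations hold for $k=0$. Suppose they hold for all indices below $k$. Near $\Sigma$, equation $(E_k)$ reads
$$(\gamma_\varphi\wedge\Omega)\,\partial_t^2\sigma_k=\text{a known form}.$$
The known form has $t$-mean zero, by $(M_{k-2})$ if $k\geq2$ and trivially if $k=1$. Off $\Sigma$ it is independent of $t$, so it vanishes there. Integrating twice in $t$ gives a smooth periodic solution $\sigma_k'$ of mean zero, supported over $\Sigma$. Away from $\Sigma$, equation $(E_k)$ is trivial or is $(M_{k-2})$.

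Adding a function $\sigma_k''(x)$ to $\sigma_k'$ does not affect $(E_k)$. It changes $dd^c\langle\Psi_k\rangle$ by $dd^c(\sigma_k''\langle\Omega\rangle)$. By (F1), we can choose $\sigma_k''$ so that $(M_k)$ holds. This completes the induction.

*Step 2: an exact solution.* Truncate the series at order $\ell=4n+13$, substitute $t=\varphi/\varepsilon$, and call the result $\sigma^\varepsilon$. Put
$$\mathcal N_\varepsilon(v)=dd^c\Psi_\Phi[\sigma^\varepsilon+v,f_\varepsilon]-\mu .$$
Regard $\mathcal N_\varepsilon$ as a map from a fixed small ball of mean-zero $C^{2,1/2}$ functions to the $C^{0,1/2}$ forms of integral zero. Each $x$-derivative of a smooth function of $(x,\varphi/\varepsilon)$ costs at most one factor $\varepsilon^{-1}$. Therefore:

* $\|\mathcal N_\varepsilon(0)\|=O(\varepsilon^{\ell-2})$, by $(E_0),\dots,(E_\ell)$;
* the second derivative of $\mathcal N_\varepsilon$ has norm $O(\varepsilon^{-3})$;
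* $\mathcal N_\varepsilon'(0)$ is invertible, with inverse of norm $O(\varepsilon^{-2n-3})$, by (F1) and Lemma 5.

For small $\varepsilon$, the map $v\mapsto v-\mathcal N_\varepsilon'(0)^{-1}\mathcal N_\varepsilon(v)$ is thus a contraction of the ball of radius $\varepsilon^{2n+7}$. Its fixed point $v$ satisfies $\mathcal N_\varepsilon(v)=0$.

The form $\Omega$ of the pair $(\sigma^\varepsilon+v,f_\varepsilon)$ is positive outside $B_1$ by (L1). It is positive on $B_2$ because $\sigma^\varepsilon+v\to\sigma_0$ in $C^2$ there. So the equation is elliptic, and $v$ is smooth. These pairs converge uniformly to $(\sigma_0,f)$. ∎

## 5. Solving the averaged equation

Let $b$ be a sum of squares that vanishes on $B_2$, and choose $(\varphi_j,w_j)$ as in (7). For $\kappa>0$, let $\Phi_{b,\kappa}$ be the law obtained from $\Phi_0$ by applying all the operators $A_{\varphi_j,\,\kappa^{-1/2}w_j}$.

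**Lemma 6.** *We have $\Phi_{b,\kappa}(x,\kappa s,0,0)=\kappa\,\Pi_\kappa(s,b)$, where*
$$\Pi_\kappa(s,b)=\sum_{k=0}^mb^k\wedge\Gamma_k(x,s,\kappa).$$
*The $\Gamma_k$ are real $(m-k,m-k)$-forms. They are independent of $b$ and of the choices in (7), and they are smooth up to $\kappa=0$. Moreover, $\Gamma_m(x,s,0)=as^n$ for a constant $a>0$. On $B_7\setminus B_1$,*
$$\Pi_0(s,b)=\sum_{k=0}^ma_k\,s^{k+1}\,b^k\wedge\omega_0^{m-k}\tag{9}$$
*with constants $a_k>0$ and $a_0=1$.*

*Proof.* Take independent uniformly distributed angles $t_j$. In a unitary frame put
$$\alpha_k'=\sum_je^{it_j}w_{jk}\,\partial\varphi_j,\qquad\beta_k'=\sum_je^{-it_j}\bar w_{jk}\,\partial\varphi_j .$$
Let $\tilde\alpha=\sqrt\kappa\,\alpha+\alpha'$ and $\tilde\beta=\sqrt\kappa\,\beta+\beta'$. By (3) and (6),
$$\Pi_\kappa(s,b)=\int_0^s\mathbb E\,S_m\big(N+\widetilde M(\tau)\big)\,d\tau,$$
where
$$\widetilde M(\tau)_{kl}=\frac{e^{\kappa\tau}-1}{\kappa}\,i\tilde\alpha_k\wedge\overline{\tilde\alpha_l}+\frac{1-e^{-\kappa\tau}}{\kappa}\,i\tilde\beta_l\wedge\overline{\tilde\beta_k}.$$

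Expand any wedge product of the primed forms and their conjugates. A term in which some index $j$ occurs exactly once has expectation zero. A term in which it occurs three or more times vanishes, since only $\partial\varphi_j$ and $\bar\partial\varphi_j$ are available. Since also $\gamma_{\varphi_j}^2=0$, the expectation of the product is the signed sum over pairings of the pair expectations, exactly as in Wick's formula.

By (7), the only nonzero pair expectations are
$$\mathbb E(i\alpha'_k\wedge\bar\alpha'_l)=\mathbb E(i\beta'_k\wedge\bar\beta'_l)=\delta_{kl}\,b.$$
This gives the asserted polynomial in $b$, by a rule that does not depend on the unitary frame. Only even powers of $\sqrt\kappa$ survive, so the coefficients are smooth at $\kappa=0$.

At $\kappa=0$, apply (4) and the pairing rule to a principal $k\times k$ minor of $\widetilde M(\tau)$. Its expectation is
$$\tau^k\,\mathbb E\big(|z|^2+|z'|^2\big)^k\,b^k=(k+1)!\,\tau^kb^k,$$
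where $z,z'$ are independent standard complex Gaussians. Taking $k=m$ gives the formula for $\Gamma_m$. On $B_7\setminus B_1$ we have $r-1=m$ and $N=\omega_0\,\mathrm{Id}$. There $S_m(N+\widetilde M)=\sum_k\omega_0^{m-k}\wedge S_k(\widetilde M)$, which gives (9). ∎

For a positive $(1,1)$-form $b_*$, let $|\cdot|_{b_*}$ be the induced norm on forms. It decreases as $b_*$ increases.

**Lemma 7.** *There are $\delta_0,\delta_1>0$, depending only on $n$, with the following property. At a point, let $b_*>0$, let $\Upsilon$ be a real $(m,m)$-form, and let $\Gamma'_k$ be real $(m-k,m-k)$-forms. Suppose that*
$$|\Gamma'_m-1|\le\delta_0,\qquad|\Gamma'_k|_{b_*}\le\delta_0\quad(k<m),\qquad|\Upsilon-b_*^m|_{b_*}\le\delta_0 .$$
*Then $\sum_k b^k\wedge\Gamma'_k=\Upsilon$ has a unique solution $b$ with $|b-b_*|_{b_*}<\delta_1$. This solution is positive and depends smoothly on the data.*

*Proof.* Choose linear coordinates in which $b_*$ is standard. Then apply (F2) and the implicit function theorem. ∎

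### End of the proof of Theorem A

For every small $\kappa$, we will find $b$ and a function $s$ with $\frac12\le s\le2$ such that $(\kappa s,0)$ is a solution for $\Phi_{b,\kappa}$.

This suffices. Finitely many applications of Proposition 4 then give a solution $(\sigma,f)$ for $\Phi_0$ with $0<\sigma<3\kappa$. The metric $he^{\sigma u_f}$ has $n$-th Chern form $\eta$ and lies between $h$ and $e^{3\kappa}h$.

**The regular case.** Take $s=1$, and take $\kappa$ so small that $|\Gamma_m/a-1|\le\delta_0$. By (F1), choose $\Xi$ with $dd^c\Xi=\mu/\kappa$. For large $K$, Lemma 7 applies with $b_*=KG^{1/m}$ and $\Gamma_k'=\Gamma_k/a$. It gives a smooth positive $b$ with
$$\Pi_\kappa(1,b)=\Xi+aK^mG .$$
Since $dd^cG=0$, the pair $(\kappa,0)$ is a solution.

**The punctured case.** Here $b$ must vanish on $B_2$. We first solve the equation on $B_7$, and then extend the solution.

*Step 1: constants.* Fix $\delta>0$ small compared with $\delta_0$, depending only on $n$. Choose $C_1$ such that
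$$|\Gamma_k/a|_{b_*}\le\delta\qquad(k<m)$$
whenever $b_*\ge C_1\omega$, $x\notin B_1$, $\frac12\le s\le2$ and $0\le\kappa\le1$.

Let $g_1(t)=0$ for $t\le4$, and let $g_1'(t)=e^{-1/(t-4)}$ for $t>4$. Put
$$b_1=C_2\,dd^c\big(\chi\,g_1(|z|^2)\big),$$
where $\chi$ is $1$ on $B_7$ and is supported in $B_8$. Choose $C_2$ so that $b_1\ge C_1\omega$ on $B_7\setminus B_3$.

On $B_7$ we have $b_1=C_2\big(g_1'\,dd^c|z|^2+g_1''\,\gamma_{|z|^2}\big)$. This is a sum of squares, because $g_1'$ and $g_1''$ have smooth square roots. It vanishes on $B_2$.

*Step 2: the equation on $B_7$.* For a function $s$ on $\overline{B_7}$, define
$$T_\kappa(s)=\begin{cases}\kappa^{-1}\big(S_n(R_{he^{\kappa su}})-S_n(R_h)\big)&\text{on }B_2,\\ dd^c\,\Pi_\kappa(s,b_1)&\text{outside }\overline{B_1}.\end{cases}$$
The two formulas agree on the overlap and extend smoothly to $\kappa=0$. Since $S_n'(\omega_0\mathrm{Id})(u)=\omega_0^m$, formula (9) gives
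$$T_0(s)=dd^c\sum_k a_ks^{k+1}b_1^k\wedge\omega_0^{m-k}\qquad\text{on all of }B_7 .$$

The forms $b_1$ and $\omega_0$ are closed. Hence $T_0(1)=0$, and the linearization of $T_0$ at $s=1$ is
$$v\longmapsto dd^cv\wedge\sum_k(k+1)a_k\,b_1^k\wedge\omega_0^{m-k}.$$
This operator is elliptic and has no zeroth-order term, so its Dirichlet problem is uniquely solvable.

The implicit function theorem gives $s_\kappa\to1$ in $C^{2,1/2}(\overline{B_7})$ with $T_\kappa(s_\kappa)=0$. By elliptic regularity, $s_\kappa$ is smooth in $B_7$. Using a fixed cutoff, define $s$ on $X$ equal to $s_\kappa$ on $B_6$ and to $1$ outside $B_7$.

Fix $\kappa$ so small that $\frac12\le s\le2$, that $|\Gamma_m(x,s,\kappa)/a-1|\le\delta$, and that $S_n'(R_{he^{\kappa su}})(u)>0$ on $\overline{B_2}$.

*Step 3: extending the potential.* On $B_6$, the forms $\kappa^{-1}\Psi[\kappa s,0]$ on $B_2$ and $\Pi_\kappa(s,b_1)$ outside $B_1$ patch to a $dd^c$-closed form $\Xi_0$.

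By (F1), choose a global $\Xi_1$ with $dd^c\Xi_1=\mu/\kappa$. Since $\mu=0$ on $B_6$, (F3) gives $\Xi_0-\Xi_1=\partial\theta+\overline{\partial\theta}$ there. Cutting off $\theta$ outside $B_5$, we obtain a global real form $\Xi$ with
$$dd^c\Xi=\mu/\kappa,\qquad\Xi=\Xi_0\ \text{ on }B_5.$$

*Step 4: choosing $b$.* Choose a smooth convex $g_2$ with $g_2'=0$ for $t\le16$, $g_2'>0$ for $t>16$, and $g_2'=1$ for $t\ge25$. By (5), the forms $dd^cg_2(|z|^2)$ on $B_{10}$ and $G^{1/m}$ outside $B_5$ patch to a form $b_2\ge0$. It vanishes on $B_4$ and is positive outside $\overline{B_4}$.

For large $K$, put
$$b_*=b_1+Kb_2,\qquad\Xi_K=\Xi+a\,(b_*^m-b_1^m).$$
The added term is closed on $B_{10}$, equals $aK^mG$ outside $B_8$, and vanishes on $B_4$. Thus $dd^c\Xi_K=\mu/\kappa$, and $\Xi_K=\Xi_0$ on $B_4$.

We apply Lemma 7 on $X\setminus B_3$, with $\Gamma_k'=\Gamma_k/a$ and $\Upsilon=\Xi_K/a$. For large $K$ we have $b_*\ge C_1\omega$ there, so the conditions on the $\Gamma'_k$ hold. It remains to bound
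$$\Upsilon-b_*^m=\Xi/a-b_1^m,$$
which does not depend on $K$.

* On $B_5\setminus B_3$, it equals $\Pi_\kappa(s,b_1)/a-b_1^m$. Its $b_1$-norm is at most $C(n)\delta\le\delta_0$, and $b_*\ge b_1$ there.
* Outside $B_5$, its $b_*$-norm tends uniformly to zero as $K\to\infty$.

We obtain a smooth positive $b$ on $X\setminus B_3$ with $\Pi_\kappa(s,b)=\Xi_K$. By uniqueness, $b=b_1$ on $B_4\setminus B_3$. Extend $b$ by $b_1$ over $B_3$.

Then $b$ is a sum of squares that vanishes on $B_2$. The potential of $(\kappa s,0)$ for the law $\Phi_{b,\kappa}$ is $\kappa\Xi_K$ on all of $X$. Its form $\Omega$ is positive by (L1) and Step 2. So $(\kappa s,0)$ is a solution, and Theorem A is proved. ∎

## 6. Proofs of Theorems B and C

In large rank no oscillation is needed. The Pingali–Takhtajan formula appears as the leading term of a degenerating family of metrics.

**Lemma 8.** *Let $\omega_1,\dots,\omega_J$ be positive $(1,1)$-forms, let $r\ge(n+1)J+n$, and fix a metric on $\det E$. There is a family of metrics $h_{v,\varepsilon}$ inducing that metric on $\det E$, indexed by $\varepsilon>0$ and by positive functions $v=(v_1,\dots,v_J)$, with the following property. For $1\le k\le n$, the form*
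$$\varepsilon^{k-1}\operatorname{tr}R_{h_{v,\varepsilon}}^k$$
*is a polynomial in $\varepsilon$ whose coefficients are smooth nonlinear differential operators in $v$ of order at most two. For $k\ge2$, its value at $\varepsilon=0$ is*
$$(-1)^{k-1}\frac{k}{k-1}\,dd^c\sum_{j}(v_j\omega_j)^{k-1}.$$

*Proof.* Choose smooth sections $\ell_1,\dots,\ell_J$ of $E^*$ such that the $(n+1)J$ vectors $\ell_j$ and $\partial\ell_j/\partial\bar z_l$ are linearly independent at every point. This condition fails on a set of $1$-jets of complex codimension $r-(n+1)J+1>n$. So such sections exist by jet transversality.

Let $H=\bigcap_j\ker\ell_j$, and let $F$ be a smooth complement to $H$. The forms $\nu_j=\bar\partial\ell_j|_H$ define an injective bundle map $T^{0,1}X\otimes\mathbb C^J\to H^*$. We can therefore choose a metric $h_H$ on $H$ such that
$$i\,\nu_j\wedge\nu_l^*=-\delta_{jl}\,\omega_j.$$

Give $E=F\oplus H$ the metric $h_v=\sum_j v_j|\ell_j|^2\oplus h_H$, and let $P$ be the projection onto $F$. In the unitary frame of $F$ dual to $(\sqrt{v_j}\,\ell_j)$, the rows of $P\bar\partial P$ are $\sqrt{v_j}\,\nu_j$.

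For constant $\sigma$, formula (2) has the form
$$R_\sigma:=R_{h_ve^{\sigma P}}=e^\sigma Z+Z_0+e^{-\sigma}Z_1,\qquad Z=-i\bar\partial(qD'P).$$
Moreover,
$$PZ=iP\,\bar\partial P\wedge D'P=PZP=-\operatorname{diag}(v_j\omega_j).$$
By (1),
$$\frac d{d\sigma}\operatorname{tr}R_\sigma^k=k\,dd^c\operatorname{tr}(PR_\sigma^{k-1}).$$
Compare coefficients of the powers of $e^\sigma$. The Laurent polynomial $\operatorname{tr}R_\sigma^k$ has degree at most $k-1$ in $e^\sigma$. For $k\geq2$, its coefficient in that degree is the asserted form. Put $\varepsilon=e^{-\sigma}$.

Finally, rescale the metric conformally to obtain the required determinant. This adds to $R_\sigma$ a scalar $(1,1)$-form that does not depend on $\varepsilon$. For $k\geq2$, it changes $\operatorname{tr}R_\sigma^k$ only by terms of degree at most $k-2$ in $e^\sigma$. ∎

**Proof of Theorem B.** Take $J=1$ and $\omega_1=G^{1/m}$. By Newton's identities, $Q(E,h)$ is a nonzero multiple of $\operatorname{tr}R_h^n$ plus a combination of products of at least two traces. By Lemma 8, each such product has degree at most $n-2$ in $\varepsilon^{-1}$. Hence
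$$T(\varepsilon,v)=\varepsilon^{n-1}\big(Q(E,h_{v,\varepsilon})-\eta\big)$$
is a polynomial in $\varepsilon$, and $T(0,v)=c\,dd^c(v^mG)$ with $c\ne0$.

The map $T$ takes values in the forms of integral zero, and $T(0,1)=0$. By (F1), its $v$-derivative at $(0,1)$ is an isomorphism from the mean-zero $C^{2,1/2}$ functions onto the $C^{0,1/2}$ forms of integral zero. The implicit function theorem gives a solution $v$ near $1$ for small $\varepsilon>0$. It is smooth by elliptic regularity. ∎

**Proof of Theorem C.** Now take $\omega$ to be Kähler. We first find positive forms $\omega_1,\dots,\omega_J$, with $J$ depending only on $n$, such that:

* (a) $\sum_j\omega_j^k$ is a constant multiple of $\omega^k$ for $1\le k\le m$;
* (b) the bundle map $\mathbb R^J\to\bigoplus_{k=1}^m\Lambda^{k,k}_{\mathbb R}T^*X$ given by $v\mapsto\big(\sum_jv_j\omega_j^k\big)_k$ is onto.

Work first with constant forms on $\mathbb C^{2n}$. As $b$ ranges over the positive $(1,1)$-forms, the vectors $(b,b^2,\dots,b^m)$ span $\bigoplus_{k=1}^m\Lambda^{k,k}_{\mathbb R}$, by homogeneity and polarization. Choose a finite spanning family, and enlarge it to be invariant under signed permutations of the coordinates.

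This group acts irreducibly on $\Lambda^k\mathbb C^{2n}$. So every invariant $(k,k)$-form is a multiple of the $k$-th power of the standard Kähler form. Pulling the family back by a smooth isometric bundle embedding $T^{1,0}X\hookrightarrow X\times\mathbb C^{2n}$ gives (a) and (b). Such an embedding exists by transversality and polar decomposition.

Put $r(n)=(n+1)J+n$, and let $\iota$ be a smooth right inverse of the map in (b).

By the $\partial\bar\partial$-lemma, choose the metric on $\det E$ with first Chern form $\eta_1$. Let $p_k$ be the $k$-th power sum obtained from Newton's identities by substituting $(-2\pi)^j\eta_j$ for $S_j$. It suffices to solve $\operatorname{tr}R^k=p_k$ for $2\le k\le n$. For every metric, the difference of the two sides is exact.

For a section $\xi$ of $\bigoplus_{k=2}^n\Lambda^{k,k}_{\mathbb R}T^*X$, put $v=(1,\dots,1)+\iota\big((dd^c)^*\xi\big)$ and
$$T(\varepsilon,\xi)=\Big(\frac{(-\varepsilon)^{k-1}}{k}\big(\operatorname{tr}R^k_{h_{v,\varepsilon}}-p_k\big)\Big)_{2\le k\le n}.$$
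Near $(0,0)$, this is a smooth map from exact forms of class $C^{4,1/2}$ to exact forms of class $C^{0,1/2}$. By Lemma 8 and (a), $T(0,0)=0$. By the choice of $\iota$, the $\xi$-derivative at $(0,0)$ is $dd^c(dd^c)^*$.

By the Kähler identities, this operator equals $\Delta_{\bar\partial}^2$ on closed forms of pure type. It is therefore an isomorphism between the two spaces of exact forms. The implicit function theorem gives a small exact solution $\xi$ for small $\varepsilon>0$.

Since $\xi$ is closed, it also satisfies the determined fourth-order system
$$T(\varepsilon,\xi)+\big(\Delta_{\bar\partial}^2-dd^c(dd^c)^*\big)\xi=0 .$$
The linearization of this system has principal symbol close to that of $\Delta_{\bar\partial}^2$, so the system is elliptic. Hence $\xi$ is smooth, and $h_{v,\varepsilon}$ is the required metric. ∎
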